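\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
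\newcommand{\sym}{\mathrm{sym}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\val}{val}

\title{Groups With Symmetric Pairings, Hall Modules, and $q$-Wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hall module of finite abelian $p$-groups with a perfect symmetric pairing, for $p$ odd. It is the tensor square, over the Hall algebra, of the $q$-deformed Fock space of $\widehat{\mathfrak{sl}}_2$, and the image of each group is given by a closed formula of Hall-Littlewood type. This adds the symmetric case to the theorem of Shen and Van Peski on alternating and Hermitian pairings, and answers a question of theirs. All three cases are obtained without their characteristic zero hypothesis.

We also obtain an explicit spherical transform for $p$-adic symmetric matrices of every size, and a formula for all of their spherical functions.
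\end{abstract}

\maketitle

\section{Introduction}

Subgroup counts in finite abelian $p$-groups are structure constants for Hall-Littlewood polynomials \cite[Chapters II, III]{Mac}. Shen and Van Peski \cite[Theorem 1.1]{SVP} proved a version of this for groups with a perfect alternating or Hermitian pairing. Counting isotropic subgroups makes these groups the basis of a module over the Hall algebra, and they identified this basis with Hall-Littlewood polynomials at another parameter. They asked what happens for symmetric pairings \cite[Remark 1.4]{SVP}, and pointed out two obstacles. The isomorphism classes are no longer indexed by partitions, and the explicit spherical functions on which their proof depends are not available.

Our main result, Theorem \ref{thm:main}, settles the symmetric case in odd residue characteristic. The ring of symmetric functions is replaced by the tensor square of a well-known deformation of it, and the Hall-Littlewood polynomials by new elements $P_M$ with a similar defining formula. The theorem also removes the restriction to characteristic zero from the two known cases.

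The proof supplies the missing spherical functions as well. Corato-Zanarella \cite{CZ} proved Hironaka's conjecture that the Hecke module of $n\times n$ symmetric matrices is free of rank $4^n$, and raised the problem of finding a spherical transform for it. Theorem \ref{thm:hecke} gives one. It identifies this module with the tensor square of an explicit module of rank $2^n$.

\subsection{Hall modules and their images}
Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\oo$, maximal ideal $\pp=\pi\oo$ and residue field $k$. We consider finite $\oo$-modules $M$ with a perfect pairing $M\times M\to F/\oo$ of one of three kinds.
\begin{enumerate}
\item (Symmetric case) The pairing is bilinear and symmetric, and $q=\#k$ is odd. We write $\chi:\oo^\times\to\{\pm1\}$ for the quadratic residue character, and put $v=q^{-1/2}$.
\item (Alternating case) The pairing is bilinear with $\langle x,x\rangle=0$, and $q=\#k$.
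\item (Hermitian case) The pairing is Hermitian for an unramified quadratic extension $F/F_0$. Here $\pi\in F_0$ and $q^2=\#k$.
\end{enumerate}
An $\oo$-module has \emph{type} $\la$ if it is isomorphic to $\bigoplus_i\oo/\pp^{\la_i}$. For two modules $M,N$ with pairings and a partition $\mu$, set
\[
G_{\mu,N}^M=\#\{A\subset M: A\text{ has type }\mu,\ A\subset A^\perp,\ A^\perp/A\cong N\}.
\]
Let $H(\oo)$ be the Hall algebra, with its usual basis $u_\mu$. The \emph{Hall module} $H^\sym(\oo)$, $H^\alt(\oo)$ or $H^\her(\oo)$ has a $\Z$-basis $u_M$ indexed by isometry classes, and the action
\begin{equation}\label{eq:action}
u_\mu u_N=\sum_M G_{\mu,N}^M\,u_M .
\end{equation}
The last two are the modules of \cite{SVP}; see \cite{Young} for Hall modules in general. In those cases the basis is indexed by partitions. We write $u^\her_\nu$ for the Hermitian module of type $\nu$, and $u_\nu^\alt$ for the alternating module of type $(\nu_1,\nu_1,\nu_2,\nu_2,\ldots)$.

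We now describe the target in the symmetric case. Let $\La=\C[e_1,e_2,\ldots]$ be the ring of symmetric functions and $\La_n=\C[e_1,\ldots,e_n]$. We let $f\in\La_n$ act on Laurent polynomials in $x_1,\ldots,x_n$ as multiplication by $f(x_1^2,\ldots,x_n^2)$, and accordingly give $e_r$ degree $2r$. Let $S_i$ be the ring of Laurent polynomials which are symmetric in $x_i,x_{i+1}$ and whose monomials have even total degree in these two variables. Define $\La_n$-modules
\begin{equation}\label{eq:wedge}
I_i=S_i+(x_{i+1}-vx_i)S_i,\qquad \tF_n=\C[x_1^{\pm1},\ldots,x_n^{\pm1}]\big/(I_1+\cdots+I_{n-1}).
\end{equation}
Then $\tF_n$ is the space of $q$-wedges of Kashiwara-Miwa-Stern \cite{KMS} for $\widehat{\mathfrak{sl}}_2$. The image $\cF_n\subset\tF_n$ of the polynomials has the basis
\[
s_\la=[x_1^{\la_1+n-1}x_2^{\la_2+n-2}\cdots x_n^{\la_n}],
\]
indexed by partitions with at most $n$ parts. As $n\to\infty$ we obtain a graded $\La$-module $\cF$, the \emph{Fock space}, with basis $s_\la$ and $\deg s_\la=|\la|$. The action is by the domino operators of Lascoux-Leclerc-Thibon \cite{LLT}; for instance $e_1\cdot1=s_2+vs_{11}$. At $v=-1$ the $s_\la$ would be Schur functions, and $\cF$ would be the module in the Hermitian case of \cite{SVP}. Put
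\[
\cD=\cF\otimes_\La\cF,\qquad \cD_n=\cF_n\otimes_{\La_n}\cF_n,\qquad \tD_n=\tF_n\otimes_{\La_n}\tF_n .
\]
We use variables $y_i$ for the second factor, and extend $[f(x)g(y)]=[f]\otimes[g]$ linearly.

A symmetric module $M$ of type $\la=(\la_1\ge\cdots\ge\la_l\ge1)$ has orthogonal generators with self-pairings $w_i\pi^{-\la_i}$, where $w_i\in\oo^\times$. Define
\begin{equation}\label{eq:signs}
k_i=\#\{j<i:\la_j\equiv\la_i \bmod 2\},\qquad \eps_i=\chi\big((-1)^{k_i}w_i\big).
\end{equation}
For $m\geq 1$ and $d=\pm1$, define $b_m(d)$ by
\[
b_{2r+1}(d)=2\prod_{i=1}^{r}(1-q^{-2i}),\qquad b_{2r}(d)=2(1-dq^{-r})\prod_{i=1}^{r-1}(1-q^{-2i}).
\]
Let $b(M)=\prod_jb_{m_j}(d_j)$, where $j$ runs over the distinct parts of $\la$, $m_j$ is the multiplicity of $j$, and $d_j=\prod_{\la_i=j}\eps_i$. For any integer sequence $a$ we write $|a|=\sum a_i$ and $n(a)=\sum(i-1)a_i$.

\begin{defi}
For $n\ge l$, let $P_M^{(n)}\in\cD_n$ be the element
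\begin{equation}\label{eq:P}
P_M^{(n)}=\frac1{b(M)}\left[\prod_{i=1}^l\Big(\eps_i^{\,k_i+|\la|+n-1}\,x_i^{\la_i-1}(x_i+\eps_iy_i)\prod_{j=i+1}^n(x_i^2-y_j^2)\Big)\prod_{j=l+1}^n(x_jy_j)^{n-j}\right].
\end{equation}
For $n<l$, let $P_M^{(n)}=0$.
\end{defi}

For comparison, the Hall-Littlewood polynomial $P_\la(x_1,\ldots,x_n;t)$ is a constant multiple of
\[
\left[\prod_{i=1}^l\Big(x_i^{\la_i}\prod_{j=i+1}^n(x_i-tx_j)\Big)\prod_{j=l+1}^nx_j^{n-j}\right],
\]
where the bracket is now the ordinary straightening into Schur polynomials.

\begin{theorem}\label{thm:main}
Let $F$ have any characteristic.
\begin{enumerate}
\item (Symmetric case) The $P_M^{(n)}$ depend only on the isometry class of $M$, and are the images of one element $P_M\in\cD$ of degree $|\la|$. The linear maps
\begin{align*}
\phi:H(\oo)\otimes\C&\to\La,& u_\mu&\mapsto q^{-n(\mu)}P_\mu(\,\cdot\,;q^{-1}),\\
\phi^\sym:H^\sym(\oo)\otimes\C&\to\cF\otimes_\La\cF,& u_M&\mapsto q^{-n(\la)/2}P_M
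\end{align*}
are bijective and satisfy $\phi^\sym(u_\mu u_N)=\phi(u_\mu)\phi^\sym(u_N)$.
\item (Alternating case) The maps
\[
u_\mu\mapsto q^{|\mu|-n(\mu)}P_\mu(x_1,q^{-1}x_1,x_2,q^{-1}x_2,\ldots;q^{-1}),\qquad u^\alt_\nu\mapsto q^{-2n(\nu)}P_\nu(x;q^{-2})
\]
identify $H^\alt(\oo)\otimes\Q$ with the ring of symmetric functions over $\Q$, as a module over itself.
\item (Hermitian case) The maps
\[
u_\mu\mapsto q^{-2n(\mu)}P_\mu(x_1^2,x_2^2,\ldots;q^{-2}),\qquad u^\her_\nu\mapsto(-q)^{-n(\nu)}P_\nu(x;-q^{-1})
\]
identify $H^\her(\oo)\otimes\Q$ with the same ring, as a module over the symmetric functions in the $x_i^2$.
\end{enumerate}
\end{theorem}

In particular the $P_M$ form a basis of $\cD$. If $M$ and $N$ have types $\la$ and $\nu$, then $G^M_{\mu,N}$ is $q^{(n(\la)-n(\nu))/2-n(\mu)}$ times the coefficient of $P_M$ in $P_\mu(\,\cdot\,;q^{-1})P_N$.

\begin{example}
Let $M_\pm$ be the modules of type $(2)$ with $\eps_1=\pm1$, and let $M_h$ be the hyperbolic plane over $k$. Straightening \eqref{eq:P} gives
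\[
P_{M_\pm}=\tfrac12(s_2\otimes1\pm s_1\otimes s_1-v\,1\otimes s_{11}),\qquad P_{M_h}=\tfrac12(s_{11}\otimes1+1\otimes s_{11}).
\]
Counting isotropic submodules gives $u_{(1)}u_0=u_{M_+}+u_{M_-}+2u_{M_h}$. This matches
\[
P_{M_+}+P_{M_-}+2vP_{M_h}=(s_2+vs_{11})\otimes1=e_1(1\otimes1).
\]
\end{example}

\begin{corollary}\label{cor:free}
The module $H^\sym(\oo)\otimes\C$ is free over $H(\oo)\otimes\C$. The degrees of a homogeneous basis have generating function $\prod_{i\ge1}(1+t^i)^2$.
\end{corollary}

\begin{rmk}
In characteristic zero, parts (2) and (3) are exactly \cite[Theorem 1.1]{SVP}. An extension of the needed inputs to odd characteristic, by Cuenca and Olshanski, is announced in \cite[Remark 1.2]{SVP}. We deduce these parts from the characteristic zero case by a short transfer argument, which includes characteristic $2$. The main contribution is part (1). Symmetric pairings in residue characteristic $2$ are not treated here.
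\end{rmk}

\subsection{Spherical functions on symmetric matrices}
In this subsection we are in the symmetric case. Let $\cS_n$ be the space of compactly supported $\GL_n(\oo)$-invariant functions on invertible symmetric $n\times n$ matrices over $F$. It has a basis of indicator functions $\one_L$, where $L$ runs over isometry classes of rank $n$ lattices with a nondegenerate $F$-valued symmetric form. The Hecke operator attached to a partition $\mu$ is
\[
(U_\mu f)(L)=\sum_{L'\supset L,\ L'/L\text{ of type }\mu}f(L').
\]
Each $L$ has a diagonal Gram matrix with entries $w_i\pi^{a_i}$, where $w_i\in\oo^\times$ and $a_1\ge\cdots\ge a_n$ are integers. Define $k_i$, $\eps_i$ and $b(L)$ as above with $a$ in place of $\la$, all $n$ entries being counted, and set
\begin{equation}\label{eq:Q}
Q_L=\left[\prod_{i=1}^n\eps_i^{\,k_i+|a|+n-1}x_i^{a_i-1}(x_i+\eps_iy_i)\prod_{1\le i<j\le n}(x_i^2-y_j^2)\right]\in\tD_n .
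\end{equation}

\begin{theorem}\label{thm:hecke}
The linear map
\[
\Phi:\cS_n\to\tF_n\otimes_{\La_n}\tF_n,\qquad \one_L\mapsto q^{-n(a)/2}\,b(L)^{-1}Q_L,
\]
is well defined and bijective, and $\Phi(U_\mu f)=q^{-n(\mu)}P_\mu(\,\cdot\,;q^{-1})\Phi(f)$.
\end{theorem}

For $z\in(\C^\times)^n$, a \emph{spherical function} with parameter $z$ is a function $\omega$ on classes of rank $n$ lattices such that
\[
\sum_{L'\subset L,\ L/L'\cong k^r}\omega(L')=q^{(n-1)r-\binom r2}e_r(z)\,\omega(L),\qquad 1\le r\le n .
\]
Let $\mathrm{Wh}(z)$ be the space of linear forms $W$ on $\tF_n$ with $W(fh)=f(z)W(h)$ for $f\in\La_n$ and $h\in\tF_n$.

\begin{corollary}\label{cor:spherical}
For every $z$ we have $\dim\mathrm{Wh}(z)=2^n$, and the formula
\[
\omega_{W,W'}(L)=q^{n(a)/2}\,(W\otimes W')(Q_L)
\]
defines an isomorphism from $\mathrm{Wh}(z)\otimes\mathrm{Wh}(z)$ onto the space of spherical functions with parameter $z$.
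\end{corollary}

\begin{rmk}\label{rmk:CZ}
The study of $\cS_n$ was begun by Hironaka \cite{Hir}, who determined its structure for $n\le2$. The closest work to ours is \cite{CZ}, where the Hecke action is described, for $F/\Q_p$ finite, by translation operators modulo straightening relations. We use this idea. Lemma \ref{lem:blocks} and Proposition \ref{prop:straight} are versions of results of \cite{CZ}, which we reprove in arbitrary characteristic. The new steps are the factorization of the straightening relations into products of two $q$-wedge relations (Proposition \ref{prop:factor}), and the isomorphisms and formulas which come from it.
\end{rmk}

\begin{rmk}
The $q$-wedge space is known to describe spherical Whittaker functions on metaplectic covers of $\GL_n$ \cite{BBBG,BP}, with $\widehat{\mathfrak{sl}}_2$ corresponding to the double cover. Theorem \ref{thm:hecke} thus gives a precise form to the expectation, attributed in \cite{CZ} to a conjecture of Jacquet, that the double cover governs $\cS_n$. A global precedent for the appearance of two factors is the formula of Chinta-Offen \cite{CO} for an orthogonal period of a $\GL_3$ Eisenstein series. Our proofs do not use metaplectic groups.
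\end{rmk}

\subsection{Plan of paper}
Section \ref{sec:prelim} collects facts on Hall algebras, lattices and $q$-wedges. Section \ref{sec:square} studies $\cD_n$ by means of creation operators. Section \ref{sec:sym} proves all of the results in the symmetric case, and Section \ref{sec:transfer} proves parts (2) and (3) of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hall algebra}
We use the following facts from \cite[II (2.3), II (4.3), III (3.4)]{Mac}. The ring $H(\oo)$ is commutative and is generated by the $u_{(1^r)}$. Its structure constants depend only on $\#k$. When $\#k=q$, the map $\phi$ of Theorem \ref{thm:main} is a ring isomorphism, and $\phi(u_{(1^r)})=q^{-\binom r2}e_r$.

Formula \eqref{eq:action} defines a module. Indeed, the coefficients of $u_M$ in $u_\mu(u_\nu u_N)$ and in $(u_\mu u_\nu)u_N$ both count pairs of isotropic submodules $A\subset B\subset M$ with $A$ of type $\mu$, $B/A$ of type $\nu$, and $B^\perp/B\cong N$. Counting chains of lattices shows in the same way that $u_\mu\mapsto U_\mu$ is an action of $H(\oo)$ on $\cS_n$.

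\subsection{Lattices}\label{subsec:lattices}
This subsection applies to all three kinds of pairing. A \emph{lattice} is a free $\oo$-module $L$ of finite rank with a nondegenerate $F$-valued form of the given kind. It is \emph{integral} if it is contained in its dual $L^\vee$. It is \emph{modular of scale $a$} if its Gram matrix is $\pi^a$ times a matrix invertible over $\oo$. In that case $\pi^{-a}\langle\cdot,\cdot\rangle$ induces a nondegenerate form on $\bar L=L/\pi L$.

We recall the standard classification; see \cite[\S92]{OM}, \cite{Jac} and \cite{Wall}. Every lattice has a Jordan splitting, that is, an orthogonal splitting into modular lattices of distinct scales. The scales and the isometry classes of the residual forms are a complete set of invariants. A residual form is determined by its dimension, together with the square class of its determinant in the symmetric case. Every finite module with a perfect pairing is $L^\vee/L$ for some integral $L$, and its complete invariants are those of the components of $L$ of positive scale.

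If $M=L^\vee/L$, then $L'\mapsto A=L'/L$ is a bijection from integral lattices containing $L$ to isotropic submodules of $M$, and $A^\perp/A=L'^\vee/L'$. Hence
\begin{equation}\label{eq:hall-lattice}
G^M_{\mu,N}=\#\{L'\supset L\text{ integral}: L'/L\text{ has type }\mu,\ L'^\vee/L'\cong N\}.
\end{equation}

We need a form of Hensel's lemma: if two Gram matrices $B,B'$ are invertible over $\oo$ and congruent modulo $\pp$, then $B'=g^*Bg$ for some $g\equiv1\bmod\pp$. Here $*$ is the transpose or conjugate transpose, and $B^*=\pm B$. To see this, suppose $B'\equiv B\bmod\pp^j$. We can write $B'-B=\pi^j(Z\pm Z^*)$ with $Z$ integral. In the three cases this uses that $2$ is a unit, that the diagonal vanishes, and that the trace is surjective on integers. Then $g=1+\pi^jB^{-1}Z$ satisfies $g^*Bg\equiv B'\bmod\pp^{2j}$, and we iterate.

On the vector space spanned by isometry classes of lattices, define
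\[
T_rL=\sum_{L'\subset L,\ L/L'\cong k^r}L' .
\]
These operators commute, because $H(\oo)$ is commutative. The lattices in the sum are the preimages $L_V$ of the subspaces $V\subset L/\pi L$ of codimension $r$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item Let $L$ be modular of scale $a$, let $V\subset\bar L$, and put $R=V\cap V^\perp$. Then $L_V$ is an orthogonal sum of modular lattices, possibly zero, of scales $a$, $a+1$ and $a+2$. Their residual forms are respectively $V/R$, the hyperbolic space of dimension $2\dim R$, and $V^\perp/R$.
\item Let $L=L_1\perp\cdots\perp L_h$ be a Jordan splitting with scales $a_1>\cdots>a_h$ and ranks $m_1,\ldots,m_h$. Then, with $\perp$ extended multilinearly,
\[
T_rL=\sum_{r_1+\cdots+r_h=r}(\#k)^{\sum_{i<j}r_i(m_j-r_j)}\;T_{r_1}L_1\perp\cdots\perp T_{r_h}L_h .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a Witt decomposition $\bar L=V_0\perp(R\oplus R')\perp V_2$, with $V=V_0\oplus R$, $V^\perp=R\oplus V_2$, and $R'$ totally isotropic. By Hensel's lemma it lifts to an orthogonal decomposition of $L$ in which the lifts of $R$ and $R'$ are totally isotropic. We obtain $L_V$ by multiplying the lifts of $R'$ and $V_2$ by $\pi$, which gives the claim.

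(2) Filter $L/\pi L$ by the subspaces $\bar L_1\oplus\cdots\oplus\bar L_j$. Fix subspaces $V_j\subset\bar L_j$ of codimension $r_j$, with complements $V_j'$. The subspaces $V$ with associated graded pieces $V_j$ are the graphs of the maps $\bigoplus V_j\to\bigoplus V'_i$ which send each $V_j$ into $\bigoplus_{i<j}V_i'$. Their number is the stated power of $\#k$. Each is the image of $\bigoplus V_j$ under the group generated by the maps $1+\bar f$, where $\bar f:\bar L_j\to\bar L_i$ and $i<j$. So it suffices to lift $1+\bar f$ to an isometry of $L$.

Lift $\bar f$ to $f:L_j\to L_i$, and define $f^\dagger:L_i\to L_j$ by $\langle f^\dagger y,x\rangle=\langle y,fx\rangle$. Since $a_i>a_j$, we have $f^\dagger\equiv0\bmod\pp$. Consider the automorphism of $L$ which is $x\mapsto x+fx$ on $L_j$, is $y\mapsto y-f^\dagger y$ on $L_i$, and is the identity on the other components. It lifts $1+\bar f$ and keeps the components mutually orthogonal. It preserves the form on each component of scale $a$ modulo $\pp^{a+1}$. By Hensel's lemma, composing with a suitable block diagonal automorphism congruent to $1$ makes it an isometry.
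\end{proof}

\subsection{$q$-wedges}
Write $(\alpha_1,\ldots,\alpha_n)$ for the class of $x^\alpha$ in $\tF_n$. The relations \eqref{eq:wedge} are those of \cite[\S1.3]{KMS} for $\widehat{\mathfrak{sl}}_2$, with their parameter equal to $-v$, which is not a root of unity. In two adjacent positions they give $(a,a)=0$ and, for $a<b$,
\begin{equation}\label{eq:straighten}
(a,b)=\begin{cases}-(b,a)&\text{if $b-a$ is even},\\[2pt]
v(b,a)+(v^2-1)\displaystyle\sum_{1\le j<(b-a)/2}v^{j-1}(b-j,a+j)&\text{if $b-a$ is odd}.\end{cases}
\end{equation}

\begin{proposition}[{\cite[Proposition 1.3]{KMS}}]\label{prop:KMS}
The classes $(\alpha_1,\ldots,\alpha_n)$ with $\alpha_1>\cdots>\alpha_n$ form a basis of $\tF_n$.
\end{proposition}

Repeated use of \eqref{eq:straighten} expands a monomial in this basis, and all exponents stay between the smallest and largest original ones. In particular the $s_\la$ form a basis of $\cF_n$. Also, a monomial vanishes if $m$ consecutive exponents lie in an interval containing fewer than $m$ integers.

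Multiplication by $\bx=x_1\cdots x_n$ preserves each $I_i$, so it is an automorphism of $\tF_n$. Its square is $e_n$. Let $\psi_a:\tF_{n-1}\to\tF_n$ be the linear map which prepends the exponent $a$. Let $\rho:\cF_n\to\cF_{n-1}$ send $s_\la$ to $s_\la$ if $\la_n=0$, and to $0$ otherwise. Its kernel is $\bx\cF_n$. We set $\cF_0=\C$.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item The map $\rho$ is $\La_n$-linear, where $e_n$ acts on $\cF_{n-1}$ by zero. For $a\ge1$ and $n\geq2$, we have $\rho\psi_a=\psi_{a-1}\rho$ on $\cF_{n-1}$.
\item The graded $\La_n$-module $\cF_n$ is free of rank $2^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\alpha_1,\ldots,\alpha_{n-1}\ge1$ and $\alpha_n\ge0$. If $\alpha_n\geq1$, then $\rho(\alpha)=0$. If $\alpha_n=0$, straightening the first $n-1$ entries shows that $\rho(\alpha)=(\alpha_1-1,\ldots,\alpha_{n-1}-1)$. Applying this to the monomials in $e_rs_\la$ and to $\psi_as_\la$ proves (1).

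By (1), both $\cF_n/\bx\cF_n$ and $\bx\cF_n/\bx^2\cF_n$ are isomorphic to $\cF_{n-1}$. By induction, $\cF_n/e_n\cF_n$ is free of rank $2^n$ over $\La_{n-1}$. Since $e_n$ acts injectively, a homogeneous basis of this quotient lifts to a basis of $\cF_n$.
\end{proof}

Part (1) defines the module $\cF$ as the graded inverse limit of the $\cF_n$. It also gives maps $\rho\otimes\rho:\cD_n\to\cD_{n-1}$, which we again call $\rho$, and $\cD$ agrees with $\cD_n$ in degrees at most $n$. Put $\by=y_1\cdots y_n$. Right exactness of the tensor product gives
\begin{equation}\label{eq:kernel}
\ker(\rho:\cD_n\to\cD_{n-1})=\bx\cD_n+\by\cD_n .
\end{equation}
By part (2), $\cD_n$ is free over $\La_n$. It therefore embeds in $\tD_n=\cD_n[e_n^{-1}]$, and its Hilbert series is
\begin{equation}\label{eq:hilbert}
\prod_{i=1}^n\frac{1-t^{2i}}{(1-t^i)^2}=\prod_{i=1}^n\frac{1+t^i}{1-t^i}.
\end{equation}

\section{The Tensor Square of the Wedge Space}\label{sec:square}

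We build \eqref{eq:P} and \eqref{eq:Q} one factor at a time, in the spirit of Jing's operators for Hall-Littlewood functions \cite{Jing}. The product $C_n=\prod_{i<j}(x_i^2-y_j^2)$ is the familiar representative of the diagonal class of the flag variety, in squared variables.

\subsection{Creation operators}
For a Laurent polynomial $g(x,y)$ in two variables, define $X_g:\tD_{n-1}\to\tD_n$ by
\[
X_g[f]=\Big[g(x_1,y_1)\prod_{j=2}^n(x_1^2-y_j^2)\,f(x_2,\ldots,x_n;y_2,\ldots,y_n)\Big].
\]
Let $B_n$ be the ring of Laurent polynomials in the $x_i$ and $y_i$ modulo the relations $x_i^2=y_i^2$. Put $\sigma_i=y_i/x_i\in B_n$, so that $\sigma_i^2=1$. Let $K_i\subset B_n$ be the span of the products $h(x)h'(y)$ with $h,h'\in I_i$.

\begin{lemma}\label{lem:kappa}
The operator $X_g$ is well defined and depends only on $g$ modulo $x^2-y^2$. The map
\[
\kappa_n:B_n\to\tD_n,\qquad f\mapsto[fC_n],
\]
is well defined and vanishes on every $K_i$.
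\end{lemma}

\begin{proof}
The kernel of $[\,\cdot\,]$ is the sum of the wedge relations in $x$, the wedge relations in $y$, and the ideal $N_n$ generated by the $e_r(x^2)-e_r(y^2)$. Let $D=\prod_{j\ge2}(x_1^2-y_j^2)$. Modulo $N_n$,
\[
(x_1^2-y_1^2)D=\prod_{j=1}^n(x_1^2-y_j^2)\equiv\prod_{j=1}^n(x_1^2-x_j^2)=0 .
\]
Since $e_r(x_2^2,\ldots,x_n^2)$ is a polynomial in $x_1^2$ and the $e_j(x_1^2,\ldots,x_n^2)$, multiplication by $D$ also sends $N_{n-1}$ into $N_n$. It preserves the wedge relations in the last $n-1$ variables, being symmetric in their squares. This proves the first sentence. It follows that $\kappa_n$ is well defined, with
\begin{equation}\label{eq:iterate}
\kappa_n\Big(\prod_i g_i(x_i,y_i)\Big)=X_{g_1}\cdots X_{g_n}1 .
\end{equation}

Now write $C_n=(x_i^2-y_{i+1}^2)C'$. The factor $C'$ is symmetric in $x_i^2,x_{i+1}^2$, and separately in $y_i^2,y_{i+1}^2$. So for $h,h'\in I_i$, the polynomial $h(x)h'(y)C'$ is a sum of products $\tilde h(x)\tilde h'(y)$ with $\tilde h,\tilde h'\in I_i$. Finally,
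\[
[(x_i^2-y_{i+1}^2)\tilde h(x)\tilde h'(y)]=[x_i^2\tilde h]\otimes[\tilde h']-[\tilde h]\otimes[y_{i+1}^2\tilde h']=0.\qedhere
\]
\end{proof}

The polynomial $D$ is the divided difference of $\prod_{j=1}^n(t-y_j^2)=\sum_r(-1)^re_r(y^2)t^{n-r}$ at $t=x_1^2$ and $t=y_1^2$. Hence, for $h,h'\in\tF_{n-1}$,
\begin{equation}\label{eq:X}
X_{x^\alpha y^\beta}(h\otimes h')=\sum_{\substack{i,j,r\ge0\\ i+j+r=n-1}}(-1)^re_r\,(\psi_{\alpha+2i}h\otimes\psi_{\beta+2j}h').
\end{equation}
We will sum the terms with $j=0$ using the identity
\begin{equation}\label{eq:boundary}
\sum_{i+r=n-1}(-1)^re_r(x_1^2,\ldots,x_n^2)\,x_1^{2i}=(-1)^{n-1}x_2^2\cdots x_n^2 .
\end{equation}

\subsection{Changing the number of variables}

\begin{lemma}\label{lem:stable}
Let $g=(x+\eps y)g_0$, where $\eps=\pm1$ and $g_0$ is a polynomial. On $\cD_{n-1}$ we have $\rho X_g=\eps X_g\rho$ if $n\ge2$, and $\rho X_g=0$ if $n=1$.
\end{lemma}

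\begin{proof}
The case $n=1$ is clear. Let $n\ge2$. We may assume $g_0=x^\alpha y^\beta$ with $\alpha,\beta\ge0$. Expand $X_{xg_0}(h\otimes h')$ by \eqref{eq:X}. By \eqref{eq:boundary}, the terms with $j=0$ sum to an element of $\bx\cD_n$, which $\rho$ kills. In the other terms both prepended exponents are positive. Lemma \ref{lem:free}(1), with $j'=j-1$, gives
\[
\rho X_{xg_0}(h\otimes h')=\sum_{i+j'+r=n-2}(-1)^re_r\,(\psi_{\alpha+2i}\rho h\otimes\psi_{\beta+1+2j'}\rho h')=X_{yg_0}\rho(h\otimes h').
\]
Since \eqref{eq:X} is symmetric in the two factors, also $\rho X_{yg_0}=X_{xg_0}\rho$. The lemma follows because $y+\eps x=\eps(x+\eps y)$.
\end{proof}

The next lemma evaluates \eqref{eq:Q} on a lattice of scale $0$, and explains the constants $b_m(d)$. Write $\Omega_m=[\prod_j(x_jy_j)^{m-j}]$ for the element $1\otimes1$ of $\cD_m$. Let $\sigma=\by/\bx$, which is an involution of $\tD_m$.

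\begin{lemma}\label{lem:vacuum}
Let $m\ge1$, let $\eps_1,\ldots,\eps_m$ be signs, and let $d$ be their product. Then
\[
\kappa_m\Big(\prod_{i=1}^m\eps_i^{m-i}(1+\eps_i\sigma_i)\Big)=b_m(d)\,\frac{1+d\sigma}{2}\,\Omega_m .
\]
\end{lemma}

\begin{proof}
The case $m=1$ is immediate, so let $m\ge2$. Put $h_a=(a,m-2,\ldots,1,0)\in\tF_m$. Then $h_a=0$ for $0\le a\le m-2$, and $h_{m-1}\otimes h_{m-1}=\Omega_m$. We claim that
\begin{equation}\label{eq:minusone}
h_{-1}=\pm v^{\lfloor m/2\rfloor}\bx^{-1}h_{m-1}.
\end{equation}
Indeed, move the entry $-1$ to the right using \eqref{eq:straighten}. Passing the entry $b$ gives a factor $v$ if $b$ is even, and $-1$ if $b$ is odd. Each additional term ends in $b+2$ exponents lying in $[0,b-1]$, and so vanishes.

Now apply \eqref{eq:X}. In $X_1\Omega_{m-1}=\sum(-1)^re_r\,h_{2i}\otimes h_{2j}$, a nonzero term requires $2i=2j=m-1$ and $r=0$. So $X_1\Omega_{m-1}$ is $\Omega_m$ for $m$ odd and $0$ for $m$ even. In $X_{x/y}\Omega_{m-1}=\sum(-1)^re_r\,h_{2i+1}\otimes h_{2j-1}$, the terms with $j\ge1$ likewise give $\Omega_m$ for $m$ even and $0$ for $m$ odd. By \eqref{eq:boundary} and \eqref{eq:minusone}, the terms with $j=0$ give
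\[
(-1)^{m-1}e_m\,h_{-1}\otimes h_{-1}=(-1)^{m-1}v^{2\lfloor m/2\rfloor}\sigma\Omega_m .
\]
Let $g=1+\eps_1y/x$. Since $X_{y/x}=X_{x/y}$, we conclude that
\begin{equation}\label{eq:step}
\eps_1^{m-1}X_g\Omega_{m-1}=\begin{cases}(1-v^m\sigma)\Omega_m&\text{if $m$ is even},\\ (1+\eps_1v^{m-1}\sigma)\Omega_m&\text{if $m$ is odd}.\end{cases}
\end{equation}

Put $d'=\eps_1d$. We have $X_g\sigma=\sigma X_{gx/y}=\eps_1\sigma X_g$. By induction, the left side of the lemma is therefore
\[
b_{m-1}(d')\,\frac{1+d\sigma}2\,\eps_1^{m-1}X_g\Omega_{m-1}.
\]
In the presence of the factor $1+d\sigma$ we may replace $\sigma$ by $d$ in \eqref{eq:step}. It remains to note that $b_m(d)/b_{m-1}(d')$ equals $1-dv^m$ for $m$ even, and $1+d'v^{m-1}$ for $m$ odd.
\end{proof}

\section{The Symmetric Hall Module}\label{sec:sym}

Throughout this section we are in the symmetric case, and $\xi\in\oo^\times$ is a fixed nonsquare.

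\subsection{Straightening relations for lattices}
Consider the free $\C$-algebra on the alphabet $F^\times/(\oo^\times)^2$, whose words we write as $\langle c_1,\ldots,c_n\rangle$. Let $t_i$ be the operator which multiplies the $i$th letter by $\pi^2$. On words of length $n$, put
\[
E_r=q^{-\binom r2}e_r(q^{n-1}t_1,q^{n-2}t_2,\ldots,t_n)=\sum_{\#A=r}q^{\#\{i<j\,:\,i\in A,\ j\notin A\}}\prod_{i\in A}t_i ,
\]
where $A\subset\{1,\ldots,n\}$. For words $\mathbf c_1,\ldots,\mathbf c_h$ of lengths $m_1,\ldots,m_h$, the second expression gives
\begin{equation}\label{eq:Eproduct}
E_r(\mathbf c_1\cdots\mathbf c_h)=\sum_{r_1+\cdots+r_h=r}q^{\sum_{i<j}r_i(m_j-r_j)}(E_{r_1}\mathbf c_1)\cdots(E_{r_h}\mathbf c_h).
\end{equation}

\begin{defi}
Consider the following elements. In the first and third, $\val c=\val d$ and $\eta=\chi(-c/d)$. In the second, $\val d=\val c+1$.
\begin{gather}
\langle c,d\rangle-\langle\xi c,\xi d\rangle,\tag{R1}\\
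\langle c,d\rangle-\langle d,c\rangle,\tag{R2}\\
q\langle\pi^2c,d\rangle+\langle c,\pi^2d\rangle-(1+\eta)\langle\pi c,\pi d\rangle-\frac{q-\eta}2\big(\langle\pi^2c,d\rangle+\langle\xi\pi^2c,\xi d\rangle\big).\tag{R3}
\end{gather}
Let $J$ be the two-sided ideal generated by their images under all polynomials in $qt_1+t_2$ and $t_1t_2$. Let $\mathcal A=\bigoplus_n\mathcal A_n$ be the quotient by $J$, graded by word length.
\end{defi}

For each $i$, the operator $E_r$ is a polynomial in $qt_i+t_{i+1}$, $t_it_{i+1}$ and the remaining $t_j$. So it preserves $J$ and acts on $\mathcal A_n$. For a lattice $L$ with diagonal Gram matrix $(c_1,\ldots,c_n)$, ordered by weakly decreasing valuation, let $\theta(L)=\langle c_1,\ldots,c_n\rangle\in\mathcal A_n$. By the classification, two such words for the same $L$ are related by moves (R1). So $\theta$ is well defined, and we extend it linearly.

\begin{proposition}\label{prop:straight}
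We have $\theta T_r=E_r\theta$ for all $r$.
\end{proposition}

\begin{proof}
Put $\Delta_r=\theta T_r-E_r\theta$. We show $\Delta_rL=0$ by induction on the rank $n$ of $L$. The cases $r=0$ and $r\ge n$ are clear, and these cover $n=1$.

Suppose first that $L$ is not modular, and take a Jordan splitting as in Lemma \ref{lem:blocks}(2). If $L_j'$ occurs in $T_{r_j}L_j$, then its scales lie in $[a_j,a_j+2]$. So in the word $\theta(L_1')\cdots\theta(L_h')$, any two letters in the wrong order have valuations differing by exactly one. Sorting the word by (R2) shows that it equals $\theta(L_1'\perp\cdots\perp L_h')$. Now Lemma \ref{lem:blocks}(2), formula \eqref{eq:Eproduct} and the induction hypothesis give $\Delta_rL=0$.

Next let $L$ be modular of rank $2$, with diagonal Gram matrix $(c,d)$, and let $r=1$. The plane $\bar L$ has $1+\eta$ isotropic lines. It represents each element of $k^\times$ exactly $q-\eta$ times, so it has $(q-\eta)/2$ anisotropic lines in each square class. By Lemma \ref{lem:blocks}(1), $-\Delta_1L$ is the element (R3).

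Finally let $L$ be modular of scale $a$ and rank $n\ge3$. The operator $\Delta_rT_s+E_r\Delta_s=\theta T_rT_s-E_rE_s\theta$ is symmetric in $r$ and $s$. By the first case,
\begin{equation}\label{eq:commute}
\Delta_rT_sN=\Delta_sT_rN
\end{equation}
for every non-modular $N$ of rank $n$. Choose $s\in\{1,2\}$ with $s\ne r$. Let $N$ be obtained from $L$ by dividing $s$ vectors of an orthogonal basis by $\pi$. Then $N=N_1\perp N_2$, with nonzero components of scales $a$ and $a-2$. Lattices in $T_{r_1}N_1$ have all scales at least $a$, and lattices in $T_{r_2}N_2$ have all scales at most $a$. So their orthogonal sum is modular only if all its scales equal $a$, which by determinants means $r_1=0$ and $r_2=s$. By Lemma \ref{lem:blocks}(2), both $T_sN-L$ and $T_rN$ are sums of non-modular lattices. Hence \eqref{eq:commute} reads $\Delta_rL=0$.
\end{proof}

\subsection{Factoring the relations}
Let $\mathbf c=\langle w_1\pi^{a_1},\ldots,w_n\pi^{a_n}\rangle$ be any word, not necessarily ordered. Define $k_i$ and $\eps_i$ by \eqref{eq:signs} with $a$ in place of $\la$, and put
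\[
\gamma(\mathbf c)=q^{n(a)/2}\prod_{i=1}^n\eps_i^{\,k_i+|a|+n-1}\,x_i^{a_i}(1+\eps_i\sigma_i)\in B_n .
\]
Since $t_i$ changes no parities,
\begin{equation}\label{eq:shift}
\gamma(q^{n-i}t_i\mathbf c)=q^{n-1}x_i^2\,\gamma(\mathbf c).
\end{equation}
The following proposition is the link between lattices and pairs of $q$-wedges.

\begin{proposition}\label{prop:factor}
The map $\gamma$ sends the part of $J$ of length $n$ into $K_1+\cdots+K_{n-1}$. Consequently $\kappa_n\gamma$ is defined on $\mathcal A_n$.
\end{proposition}

\begin{proof}
The space $K_i$ contains
\[
1,\qquad x_{i+1}-vx_i,\qquad y_{i+1}-vy_i,\qquad (x_{i+1}-vx_i)(y_{i+1}-vy_i).
\]
It is stable under multiplication by $S_i$ in either set of variables. In particular it is stable under $x_i^2+x_{i+1}^2$, $(x_ix_{i+1})^{\pm1}$, $\sigma_i\sigma_{i+1}$, and Laurent polynomials in the variables of other indices. By \eqref{eq:shift}, it suffices to treat (R1), (R2) and (R3) inserted in positions $i,i+1$ of a word.

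In each such relation all words have the same parity of $|a|$, and the same parity of $k_j$ for $j\ne i,i+1$. The other positions therefore contribute a common factor, which we omit. We also omit the common factor $(x_ix_{i+1})^{\val c}$ and common nonzero scalars.

In (R2) the two letters have valuations of opposite parity, so each keeps its values of $k$ and $\eps$ when they are exchanged. Let $\eps,\eps'$ be the signs of $c,d$. The exchange lowers $n(a)$ by one, so the image of (R2) is
\begin{multline*}
x_{i+1}(1+\eps\sigma_i)(1+\eps'\sigma_{i+1})-vx_i(1+\eps'\sigma_i)(1+\eps\sigma_{i+1})\\
=(1+\eps\eps'\sigma_i\sigma_{i+1})\big((x_{i+1}-vx_i)+\eps'(y_{i+1}-vy_i)\big)\in K_i .
\end{multline*}

In every word of (R1) and (R3) we have $k_{i+1}=k_i+1$, and hence $\eps_i\eps_{i+1}=\eta$. Put $Z=1+\eta\sigma_i\sigma_{i+1}$ and $m=k_i+|a|+n-1$. Since $Z\sigma_i=\eta Z\sigma_{i+1}$, we have
\begin{equation}\label{eq:local}
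\eps_i^m\eps_{i+1}^{m+1}(1+\eps_i\sigma_i)(1+\eps_{i+1}\sigma_{i+1})=\eta^mZ\,(\eps_{i+1}+\sigma_{i+1}).
\end{equation}
The parity of $m$ is the same for all words in the relation, except possibly for $\langle\pi c,\pi d\rangle$, which occurs only when $\eta=1$. So $\eta^m$ is a common factor. Multiplying both letters by $\xi$ changes the sign of $\eps_{i+1}$. By \eqref{eq:local}, the image of (R1) is a multiple of $Z\in K_i$.

For (R3), let $\eps$ and $\eps'$ be the values of $\eps_{i+1}$ for $\langle c,d\rangle$ and $\langle\pi c,\pi d\rangle$. The weights $q^{n(a)/2}$ of $\langle\pi^2c,d\rangle$, $\langle\pi c,\pi d\rangle$ and $\langle c,\pi^2d\rangle$ are in the ratio $v^2:v:1$. So the image of (R3) is
\[
Z\Big((x_i^2+x_{i+1}^2)(\eps+\sigma_{i+1})-(1+\eta)vx_ix_{i+1}(\eps'+\sigma_{i+1})-(1-\eta v^2)x_i^2\sigma_{i+1}\Big).
\]
The terms containing $\eps$ or $\eps'$ lie in $K_i$. The remaining terms sum to
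\[
Z\sigma_{i+1}(x_{i+1}-vx_i)(x_{i+1}-\eta vx_i)=Z\,(x_{i+1}-vx_i)(y_{i+1}-vy_i)\in K_i .
\]
The last assertion now follows from Lemma \ref{lem:kappa}.
\end{proof}

Define $\Theta(L)=\kappa_n\gamma\theta(L)=q^{n(a)/2}Q_L$. This shows that $Q_L$ depends only on the isometry class of $L$. Proposition \ref{prop:straight} and \eqref{eq:shift} give
\begin{equation}\label{eq:Theta}
\Theta(T_rL)=q^{(n-1)r-\binom r2}e_r\,\Theta(L).
\end{equation}

\subsection{The symmetric Hecke module $\cS_n$}
To pass from sublattices to overlattices we need the volumes of orbits, which are classical. In a Jordan component of even rank $m$ the $k_i$ are consecutive integers, so $d=\prod\eps_i=\chi((-1)^{m/2}\prod w_i)$. Thus $d=1$ exactly when the residual form $V$ is split. The standard formulas for the orders of finite orthogonal groups now say that, for $m$ of either parity,
\begin{equation}\label{eq:orders}
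\#\mathrm O(V)=q^{m(m-1)/2}\,b_m(d).
\end{equation}
In particular $b(L)$ and $b(M)$ are isometry invariants, and $\Phi$ is well defined.

Give invertible symmetric matrices the measure $|\det B|^{-(n+1)/2}dB$, where $dB$ is the additive Haar measure with mass $1$ on integral matrices. This measure is invariant under $B\mapsto g^TBg$ for $g\in\GL_n(F)$, and under scalar multiplication. Let $\mathrm{vol}(L)$ be the measure of the set of Gram matrices of $L$. Write $\varphi_n=\prod_{i=1}^n(1-q^{-i})$.

\begin{lemma}\label{lem:volume}
We have $\mathrm{vol}(L)=\varphi_n\,q^{(n-1)|a|/2-n(a)}/b(L)$.
\end{lemma}

\begin{proof}
Both sides are unchanged when the form is multiplied by $\pi$, so we may assume $L$ is integral. The claim is then that a Haar random integral symmetric matrix is a Gram matrix of $L$ with probability
\[
\mathbf P(L)=\varphi_n\,q^{-n(a)-|a|}/b(L).
\]
Write $L=L_0\perp L_1$, where $L_0$ has scale $0$ and rank $m\geq0$, and $L_1$ is an integral lattice $L'$ of rank $n'=n-m$ with its form multiplied by $\pi$. The possible reductions modulo $\pp$ of a Gram matrix of $L$ form one $\GL_n(k)$-orbit, of size
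\[
\frac{\#\GL_n(k)}{q^{mn'}\,\#\mathrm O(\bar L_0)\,\#\GL_{n'}(k)} .
\]
Fix one such reduction. After a change of basis, it has an invertible $m\times m$ block and zeros elsewhere. Conditionally on this, the Schur complement of that block is $\pi$ times a Haar random symmetric matrix of size $n'$. Using \eqref{eq:orders} and $\#\GL_n(k)=q^{n^2}\varphi_n$, we get
\[
\mathbf P(L)=\frac{\varphi_n\,q^{-n'(n'+1)/2}}{\varphi_{n'}\,b(L_0)}\,\mathbf P(L').
\]
The claim follows by induction on $n+|a|$, since $n(a)+|a|=\sum ia_i$ drops by $n'(n'+1)/2$ in passing from $L$ to $L'$.
\end{proof}

\begin{proposition}\label{prop:equivariant}
For all $\mu$ and all $f\in\cS_n$ we have $\Phi(U_\mu f)=\phi(u_\mu)\Phi(f)$.
\end{proposition}

\begin{proof}
It suffices to take $\mu=(1^r)$ with $r\le n$, since both sides vanish for $r>n$. Write
\[
T_rL'=\sum_L\alpha_LL,\qquad U_{(1^r)}\one_{L'}=\sum_L\beta_L\one_L .
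\]
Give $\GL_n(F)$ the Haar measure with mass $1$ on $\GL_n(\oo)$. Consider the pairs $(B,g)$ such that $B$ is a Gram matrix of $L'$, $g$ is an integral matrix with cokernel $k^r$, and $g^TBg$ is a Gram matrix of $L$. This set has measure $\mathrm{vol}(L')\alpha_L$. The map $(B,g)\mapsto(g^TBg,g^{-1})$ preserves the product measure, and the image of the set has measure $\mathrm{vol}(L)\beta_L$. Hence $\mathrm{vol}(L')\alpha_L=\mathrm{vol}(L)\beta_L$, and \eqref{eq:Theta} becomes
\[
\sum_L\beta_L\,\mathrm{vol}(L)\Theta(L)=q^{(n-1)r-\binom r2}e_r\,\mathrm{vol}(L')\Theta(L').
\]
By Lemma \ref{lem:volume}, $\mathrm{vol}(L)\Theta(L)=\varphi_nq^{(n-1)|a|/2}\Phi(\one_L)$. For each $L$ in the sum, $|a|$ exceeds its value for $L'$ by $2r$. So $\Phi(U_{(1^r)}\one_{L'})=q^{-\binom r2}e_r\Phi(\one_{L'})$.
\end{proof}

\subsection{From the Hecke module to the Hall module}
Define $\iota_n:H^\sym(\oo)\otimes\C\to\cS_n$ by $\iota_n(u_M)=\sum\one_L$, where the sum is over classes of integral lattices of rank $n$ with $L^\vee/L\cong M$. A sublattice of an integral lattice is integral, so \eqref{eq:hall-lattice} gives $\iota_n(u_\mu u_N)=U_\mu\iota_n(u_N)$. Put $\phi_n=\Phi\iota_n$. By Proposition \ref{prop:equivariant},
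\begin{equation}\label{eq:hom}
\phi_n(u_\mu u_N)=\phi(u_\mu)\phi_n(u_N).
\end{equation}

\begin{proposition}\label{prop:formula}
If $M$ has type $\la$, then $\phi_n(u_M)=q^{-n(\la)/2}P_M^{(n)}$. Moreover $\rho P_M^{(n)}=P_M^{(n-1)}$.
\end{proposition}

\begin{proof}
Let $l$ be the number of parts of $\la$. If $n<l$, everything vanishes. For $n\ge l$, put $g_i=x^{\la_i-1}(x+\eps_iy)$ and $m=n-l$. Then \eqref{eq:P} reads
\begin{equation}\label{eq:PX}
P_M^{(n)}=\frac1{b(M)}\Big(\prod_{i=1}^l\eps_i^{\,k_i+|\la|+n-1}\Big)X_{g_1}\cdots X_{g_l}\Omega_m .
\end{equation}
If $m=0$, there is a single lattice $L$ in $\iota_n(u_M)$, and $P_M^{(n)}=Q_L/b(L)$.

If $m\ge1$, there are two. They are obtained by appending $m$ units to $(w_1\pi^{\la_1},\ldots,w_l\pi^{\la_l})$, and are distinguished by $d=\prod_{i>l}\eps_i$. We have $b(L)=b(M)b_m(d)$. For $i>l$, the number $k_i$ is $i-1$ minus the number of odd parts of $\la$. Therefore $k_i+|\la|+n-1\equiv n-i\bmod 2$. By \eqref{eq:iterate} and Lemma \ref{lem:vacuum}, $Q_L/b(L)$ is the right side of \eqref{eq:PX} with $\Omega_m$ replaced by $\frac12(1+d\sigma)\Omega_m$. Summing over $d=\pm1$ proves the first assertion.

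For the second, move $\rho$ through \eqref{eq:PX} using Lemma \ref{lem:stable}. If $m=0$, the result is zero. If $m\ge1$, we gain the factor $\eps_1\cdots\eps_l$, which changes $n$ to $n-1$ in the sign, and $\rho\Omega_m=\Omega_{m-1}$.
\end{proof}

\begin{proposition}\label{prop:basis}
The $P_M^{(n)}$, where the type of $M$ has at most $n$ parts, form a basis of $\cD_n$.
\end{proposition}

\begin{proof}
We show that they span, by induction on $n$ and then on the degree. The case $n=0$ is trivial. Let $h\in\cD_n$ be homogeneous. By Proposition \ref{prop:formula} and the induction on $n$, we may subtract a combination of the $P_M^{(n)}$ and assume $\rho h=0$. By \eqref{eq:kernel}, $h=\bx h'+\by h''$ with $h',h''\in\cD_n$ of smaller degree. By the induction on the degree, $h'$ and $h''$ lie in the image of $\phi_n$. So they are combinations of elements $Q_L$ with $L$ integral.

For such an $L$, let $L^+$ be $L$ with its form multiplied by $\pi$. This changes neither the $k_i$ nor the $\eps_i$, so $\bx Q_L=\pm Q_{L^+}$. Since $\sigma_i(1+\eps_i\sigma_i)=\eps_i(1+\eps_i\sigma_i)$ in $B_n$, also $\by Q_L=\pm Q_{L^+}$. All scales of $L^+$ are positive, so $Q_{L^+}=b(M)P_M^{(n)}$ for $M=(L^+)^\vee/L^+$. Thus $h$ lies in the span.

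It remains to count. A partition with $j$ distinct parts is the type of exactly $2^j$ classes of symmetric modules. Conjugation of partitions preserves $j$, and exchanges partitions with at most $n$ parts and partitions with parts at most $n$. So the classes in question, counted by $|\la|$, have generating function
\[
\prod_{i=1}^n\Big(1+\frac{2t^i}{1-t^i}\Big)=\prod_{i=1}^n\frac{1+t^i}{1-t^i}.
\]
Since $P_M^{(n)}$ has degree $|\la|$, comparison with \eqref{eq:hilbert} shows that the spanning set is a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, symmetric case]
By Proposition \ref{prop:formula}, the $P_M^{(n)}$ depend only on the class of $M$ and define an element $P_M\in\cD$. The projection of $\phi^\sym$ to $\cD_n$ is $\phi_n$. In any fixed degree, $\cD\to\cD_n$ is bijective for large $n$. So \eqref{eq:hom} gives the compatibility with $\phi$, and Proposition \ref{prop:basis} gives bijectivity.
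\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
In degrees at most $n$, the pair $(\La,\cD)$ agrees with $(\La_n,\cD_n)$, and $\cD_n$ is free over $\La_n$. So a minimal homogeneous generating set of $\cD$ satisfies no relation in any degree. Its generating function is the quotient of the Hilbert series of $\cD$ by that of $\La$, which is $\prod_{i\ge1}(1+t^i)^2$ by \eqref{eq:hilbert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
By Proposition \ref{prop:equivariant}, only bijectivity remains. By Propositions \ref{prop:formula} and \ref{prop:basis}, $\Phi$ maps the image of $\iota_n$ bijectively onto $\cD_n$. This image contains $\one_L$ whenever all scales of $L$ are positive. The operator $U_{(1^n)}$ sends $\one_L$ to $\one_{\pi L}$. So it is invertible, and a high power of it moves any given element of $\cS_n$ into the image of $\iota_n$. Under $\Phi$ it corresponds to a nonzero multiple of $e_n$. Hence $\Phi$ is a bijection onto $\cD_n[e_n^{-1}]=\tD_n$.
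\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spherical}]
Let $\mathfrak m\subset\La_n$ be the maximal ideal of $z$. It does not contain $e_n$. The space $\mathrm{Wh}(z)$ is dual to $\tF_n/\mathfrak m\tF_n$, which has dimension $2^n$ by Lemma \ref{lem:free}. By Theorem \ref{thm:hecke}, the $\Theta(L)$ form a basis of $\tD_n$. So every function on classes of lattices is $\ell\circ\Theta$ for a unique linear form $\ell$ on $\tD_n$. By \eqref{eq:Theta}, it is spherical with parameter $z$ exactly when $\ell$ factors through
\[
\tD_n/\mathfrak m\tD_n=(\tF_n/\mathfrak m\tF_n)\otimes_\C(\tF_n/\mathfrak m\tF_n).\qedhere
\]
\end{proof}

\begin{rmk}
By \cite[\S2.1]{KMS}, the quantum affine algebra $U'_{-v}(\widehat{\mathfrak{sl}}_2)$ acts on $\cF$ and commutes with $\La$, and $\cF\cong V\otimes\La$ with $V$ its basic representation. Theorem \ref{thm:main} therefore gives two commuting actions of this algebra on $H^\sym(\oo)\otimes\C$, both commuting with the Hall algebra, and a decomposition $H^\sym(\oo)\otimes\C\cong V\otimes V\otimes\La$.
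\end{rmk}

\section{The Alternating and Hermitian Hall Modules}\label{sec:transfer}

\begin{proposition}\label{prop:transfer}
In the alternating and Hermitian cases, $G^M_{\mu,N}$ depends only on $q$, on $\mu$, and on the types of $M$ and $N$.
\end{proposition}

\begin{proof}
Each $u_\mu$ is a polynomial in the $u_{(1^r)}$ with coefficients depending only on $q$. So we may assume $\mu=(1^r)$. Write $M=L^\vee/L$, where $L$ has only positive scales, and let $n$ be the rank of $L$. If $r>n$, the count is zero. Otherwise, $L'\mapsto\pi L'$ is a bijection from the lattices $L'\supset L$ with $L'/L\cong k^r$ to the sublattices counted by $T_{n-r}L$. The scales and ranks of the Jordan components of $\pi L'$ determine whether $L'$ is integral, and if so the class of $L'^\vee/L'$. By \eqref{eq:hall-lattice}, $G^M_{(1^r),N}$ is thus determined by the coefficients of $T_{n-r}L$.

By Lemma \ref{lem:blocks}, these coefficients are determined by $\#k$ and by the numbers of subspaces of given dimension and given radical dimension in nondegenerate alternating or Hermitian spaces over $k$. Such a space is determined by its dimension. So these numbers depend only on $q$ and the dimensions.
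\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, alternating and Hermitian cases]
By Proposition \ref{prop:transfer}, we may replace $F$, and $F_0$ in the Hermitian case, by unramified extensions of $\Q_p$ with the same residue fields. For these fields the statement is \cite[Theorem 1.1]{SVP}.
\end{proof}

\end{document}
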